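# Two-sided multiplications and phantom line bundles: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogić and Timoney proved that the two-sided multiplications on a homogeneous C\*-algebra fail to be norm closed exactly when the underlying bundle has a phantom line subbundle over a σ-compact open set, and that this happens over manifolds of dimension at least three. We give a short, elementary proof. The criterion follows from one lemma on rank-one matrices. The phantom bundle is given by a formula and checked with winding numbers in the plane.

## 1. Introduction

For a C\*-algebra $A$ with multiplier algebra $M(A)$, write $M_{a,b}(y)=ayb$ and
$$\mathrm{TM}(A)=\{M_{a,b}:a,b\in M(A)\},\qquad \mathrm{TM}_0(A)=\{M_{a,b}:a,b\in A\}.$$
Closures are taken in the operator norm of $\mathcal B(A)$.

By the theorem of Fell and Tomiyama–Takesaki [F, TT], an $n$-homogeneous C\*-algebra has the form $A=\Gamma_0(E)$. Here $E$ is a locally trivial bundle of C\*-algebras $\mathbb M_n$ over the locally compact Hausdorff space $X=\operatorname{Prim}A$, and $\Gamma_0$ denotes the continuous sections vanishing at infinity. Then $M(A)$ is the algebra $\Gamma_b(E)$ of bounded continuous sections [M, Lemma 3.2].

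Let $\mathrm{IB}(A)$ be the closed subspace of $\mathcal B(A)$ consisting of the operators that preserve every closed ideal. Each $\phi\in\mathrm{IB}(A)$ induces operators $\phi_x$ on the fibres $E_x$. Write $\phi\in\mathrm{IB}_1(A)$ if every $\phi_x$ is a two-sided multiplication. For such $\phi$, put
$$U_\phi=\{x:\phi_x\ne0\},\qquad (L_\phi)_x=\mathbb Cu\quad\text{if }\phi_x=M_{u,v}\neq0.$$
We will see that $L_\phi$ is a line subbundle of $E|_{U_\phi}$. A bundle is *phantom* if it is nontrivial but trivial over every compact set.

**Theorem 1.** *Let $A=\Gamma_0(E)$ be $n$-homogeneous, with spectrum $X$.*

**(a)** *An operator $\phi\in\mathcal B(A)$ lies in the closure of $\mathrm{TM}_0(A)$ if and only if $\phi\in\mathrm{IB}_1(A)$, the function $x\mapsto\|\phi_x\|$ vanishes at infinity, and $L_\phi$ is trivial over every compact subset of $U_\phi$.*

**(b)** *$\mathrm{TM}_0(A)$ fails to be closed if and only if $E|_U$ has a phantom complex line subbundle for some σ-compact open $U\subseteq X$. In that case $\mathrm{TM}(A)$ is not closed either.*

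**(c)** *This happens whenever $n\ge2$ and $X$ has a subspace homeomorphic to $[0,1]^3$. In particular, $X$ may be any manifold or CW-complex of dimension at least $3$.*

### Previous work

The theorem is due to Gogić and Timoney [GT, Theorem 6.9, Corollary 6.12, Theorem 6.18(b)]. In (c) they assume that $X$ has an open subset homeomorphic to $\mathbb R^d$ for some $d\geq3$. I know of no proof other than theirs.

Their proof of (a) and (b) uses completely bounded norms, Mathieu's isometry theorem for the Haagerup tensor product, and a perturbation lemma for elementary tensors based on a result of Chatterjee and Smith. For (c), following a suggestion of Bestvina, they use a solenoid complement of type $K(\mathbb Q,1)$ from [CMR]. They obtain a phantom bundle on it from the homotopy uniqueness of Eilenberg–Mac Lane spaces, the classification of line bundles, the universal coefficient theorem and $\operatorname{Ext}(\mathbb Q,\mathbb Z)\neq0$. Cellular approximation then places it in a trivial bundle of rank two.

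### What is new

The contribution is the proof, which uses none of those tools.

- Parts (a) and (b) follow from Lemma 2, which treats exact and approximate factorization together. Each direction of the lemma is one formula.
- For (c), we write down line subbundles $L_p$ of a trivial rank-two bundle, depending continuously on a parameter $p$. A winding number count shows that the set of $p$ for which $L_p$ is trivial is not closed.

Sections 2 and 3 contain the whole proof of Theorem 1. Besides weakening the hypothesis in (c), the argument describes the closure of $\mathrm{TM}(A)$ and shows that the sets in (c) are not even $G_\delta$. Section 4 records these consequences and recovers the low-dimensional result of [GT]. Section 5 gives a short independent proof of their theorem on prime C\*-algebras.

Several underlying ideas are classical. The rearrangement (1) below is a form of the Choi–Jamiołkowski correspondence. The cut-down $(\rho-\varepsilon)_+$ is standard in Cuntz comparison, where Robert and Tikuisis [RT] found a related gap between approximate and exact equivalence. The study of maps from solenoid complements to $S^2$ goes back to Borsuk, Eilenberg and Steenrod. Lemma 3 is a hands-on form of the classical fact that these maps are governed by the $2$-adic integers modulo $\mathbb Z$; see [EM, BLP]. We do not use that fact.

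## 2. The criterion

### Reduction to rank-one matrices

The map $\phi\mapsto(\phi_x)$ identifies $\mathrm{IB}(A)$ isometrically with the bounded continuous sections of the bundle $\operatorname{End}E$ of linear maps on the fibres. Indeed, applying $\phi$ to cut-offs of constant sections in a chart shows that $\phi_x$ is continuous in $x$ and that $\|\phi\|=\sup_x\|\phi_x\|$. Conversely, a bounded continuous section of $\operatorname{End}E$ acts on $A$. It preserves closed ideals, since these are intersections of kernels of point evaluations.

Give each fibre the inner product $\langle u,v\rangle=\operatorname{tr}(v^*u)$, with norm $|u|$, and put $\theta_{u,v}(y)=\langle y,v\rangle u$. For a linear map $\psi$ on $\mathbb M_n$, define $\widehat\psi(y)=\sum_{i,j}\psi(e_{ij})\,y\,e_{ji}$, where the $e_{ij}$ are matrix units. Then
$$\widehat{M_{u,v^*}}=\theta_{u,v}.\tag{1}$$
Both the $M_{u,v^*}$ and the $\theta_{u,v}$ span $\operatorname{End}\mathbb M_n$. So $\psi\mapsto\widehat\psi$ is a linear bijection, independent of the matrix units. It carries the two-sided multiplications onto the operators of rank at most one.

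We may therefore replace $\phi$ by the field $T_x=\widehat{\phi_x}$. We norm it by $\|T\|=\sup_x\|T_x\|$, using Hilbert space operator norms. By finite dimensionality, $\|T_x\|$ and $\|\phi_x\|$ are equivalent, with constants depending only on $n$. Under this replacement:

- $\mathrm{IB}_1(A)$ becomes the set of bounded continuous fields of rank at most one. This set is closed, being defined by the vanishing of $2\times2$ minors.
- $\mathrm{TM}(A)$ and $\mathrm{TM}_0(A)$ become the sets of fields $\theta_{a,b}$ with $a,b\in\Gamma_b(E)$ and $a,b\in\Gamma_0(E)$, respectively.
- $L_\phi$ becomes the range of $T$ over $\{T\ne0\}$. It is a line bundle: if $c$ is a local section with $T_xc(x)\neq0$, then $Tc$ is a frame near $x$.

**Lemma 2.** *Let $T$ be a bounded continuous field of rank at most one, with range bundle $L$. Put $\rho(x)=\|T_x\|$ and $U_\varepsilon=\{\rho>\varepsilon\}$. For each $\varepsilon\ge0$, the following are equivalent:*

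1. *$\|T-\theta_{a,b}\|\le\varepsilon$ for some $a,b\in\Gamma_b(E)$;*
2. *$L$ is trivial over $U_\varepsilon$.*

*If they hold and $\rho\in C_0(X)$, one can take $a,b\in\Gamma_0(E)$.*

*Proof.* Assume 1. We claim that the section $Tb$ of $L$ has no zero in $U_\varepsilon$. At $x\in U_\varepsilon$, write $T_x=\theta_{u,v}$ with $|v|=1$ and $|u|>\varepsilon$. If $T_xb(x)=0$, then $b(x)\perp v$. Hence $(T_x-\theta_{a(x),b(x)})v=u$, contradicting 1.

Assume 2, and let $s$ be a unit section of $L$ over $U_\varepsilon$. There $T=\theta_{s,T^*s}$ and $|T^*s|=\rho$. Put
$$a=\sqrt{\rho-\varepsilon}\;s,\qquad b=\sqrt{\rho-\varepsilon}\;\frac{T^*s}{\rho}\qquad\text{on }U_\varepsilon,$$
and $a=b=0$ elsewhere. Since $|a|=|b|=\sqrt{(\rho-\varepsilon)_+}$, these sections are bounded and continuous on $X$, and they vanish at infinity if $\rho$ does. The field $T-\theta_{a,b}$ equals $\varepsilon T/\rho$ on $U_\varepsilon$ and $T$ elsewhere, so its norm is at most $\varepsilon$. ∎

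**Proof of Theorem 1(a).** Having rank at most one and vanishing at infinity both pass to uniform limits, so we may assume that $T$ has these properties. By Lemma 2, $\phi$ lies in the closure of $\mathrm{TM}_0(A)$ exactly when $L$ is trivial over $U_\varepsilon$ for all $\varepsilon>0$. Every compact subset of $U_0=U_\phi$ lies in such a $U_\varepsilon$. Conversely, $U_\varepsilon$ lies in the compact subset $\{\rho\ge\varepsilon\}$ of $U_0$. ∎

**Proof of Theorem 1(b).** Let $\phi\in\overline{\mathrm{TM}_0(A)}\setminus\mathrm{TM}_0(A)$. By (a), the open set $U_\phi$ is σ-compact and $L_\phi$ is trivial over compact sets. By Lemma 2 with $\varepsilon=0$, the bundle $L_\phi$ is nontrivial.

Conversely, let $L\subseteq E|_U$ be a phantom line bundle, with $U$ open and σ-compact. Choose $0\le h\in C_0(X)$ with $\{h>0\}=U$, and let $\Pi$ be the orthogonal projection onto $L$. The field $T=h\Pi$, extended by zero, is continuous and has range bundle $L$. The corresponding operator lies in $\overline{\mathrm{TM}_0(A)}$ by (a). It is not in $\mathrm{TM}(A)$, by Lemma 2 with $\varepsilon=0$. ∎

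## 3. An explicit phantom bundle

### The base space

Put
$$\gamma(t)=\sum_{l=1}^\infty4^{-l}e^{2\pi it/2^l}\qquad(t\in\mathbb R).$$
Let $\Sigma$ be the closure of the curve $t\mapsto([t],\gamma(t))$ in $(\mathbb R/\mathbb Z)\times\mathbb C$, and let $\Omega$ be its complement. (The set $\Sigma$ is the dyadic solenoid.) Since $(\mathbb R/\mathbb Z)\times\mathbb C\cong(\mathbb R^2\setminus\{0\})\times\mathbb R$, the space $\Omega$ is homeomorphic to an open subset of $\mathbb R^3$. Write $\Sigma_t=\{w:([t],w)\in\Sigma\}$.

For $k\ge1$, let $\gamma_k$ be the $k$-th partial sum of $\gamma$. Let $D_k(t)$ be the closed disc with centre $\gamma_k(t)$ and radius $4^{-k}/2$. It depends only on $t$ modulo $2^k$ and lies in the open unit disc. It contains $\gamma(t)$, since $|\gamma-\gamma_k|\le4^{-k}/3$. We need one geometric fact.

**(D)** *For each $t$, the discs $D_k(t+j)$, $j\in\mathbb Z/2^k\mathbb Z$, are pairwise disjoint, and their interiors cover $\Sigma_t$.*

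For disjointness, suppose $2^k\nmid j$, and let $l\le k$ be least with $2^l\nmid j$. In $\gamma_k(t+j)-\gamma_k(t)$, the terms before the $l$-th vanish, the $l$-th has modulus $2\cdot4^{-l}$, and the rest total at most $\frac23 4^{-l}$. So distinct centres are more than $4^{-k}$ apart. For the covering, note that the compact set
$$\{([s],w):0\le s\le2^k,\ |w-\gamma_k(s)|\le4^{-k}/3\}$$
contains the curve, and hence contains $\Sigma$.

By (D), the points $\gamma(m+2^k)$ differ from $\gamma(m)$, and they converge to it as $k\to\infty$. Thus $\gamma(\mathbb Z)$ is countable and has no isolated points. By Baire's theorem,
$$\gamma(\mathbb Z)\ne P:=\overline{\gamma(\mathbb Z)}\subseteq\Sigma_0.\tag{2}$$

### The bundles

The space $\Omega$ is obtained from $\widetilde\Omega=\{(t,w)\in[0,1]\times\mathbb C:w\notin\Sigma_t\}$ by gluing $(0,w)$ to $(1,w)$. For $p\in P$, define
$$v_p(t,w)=\bigl(w-(1-t)\gamma(0)-tp,\ \ t(1-t)\bigr)\in\mathbb C^2.$$
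Its only zeros are $(0,\gamma(0))$ and $(1,p)$, which lie outside $\widetilde\Omega$. At both ends $t=0,1$ of $\widetilde\Omega$, it spans $\mathbb C\times\{0\}$. So the lines $\mathbb Cv_p$ form a line subbundle $L_p$ of $\Omega\times\mathbb C^2$.

**Lemma 3.** *$L_p$ is trivial if and only if $p\in\gamma(\mathbb Z)$.*

*Proof.* The nowhere vanishing sections of $L_p$ are the maps $v_p/f$, where $f:\widetilde\Omega\to\mathbb C\setminus\{0\}$ is continuous and satisfies the gluing condition
$$f(1,w)\,(w-\gamma(0))=f(0,w)\,(w-p)\qquad(w\notin\Sigma_0).\tag{3}$$
If $p=\gamma(m)$ with $m\in\mathbb Z$, a solution is
$$f(t,w)=\prod_{j=0}^{m-1}\bigl(w-\gamma(t+j)\bigr)\quad(m\ge0),\qquad f(t,w)=\prod_{j=m}^{-1}\bigl(w-\gamma(t+j)\bigr)^{-1}\quad(m<0).$$

Conversely, let $f$ be a solution, and let $m$ be the winding number of $f(0,\cdot)$ along the unit circle. We show that $p=\gamma(m)$. All circles are oriented counterclockwise.

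Fix $k$. By (D), the circle $\partial D_k(t+j)$ misses $\Sigma_t$. So the winding number $n_j$ of $f(t,\cdot)$ along it is defined, and by continuity it is independent of $t\in[0,1]$. The function $f(0,\cdot)$ is continuous and nonzero outside the interiors of the disjoint discs $D_k(j)$. Hence
$$m=n_0+\dots+n_{2^k-1}.$$

We have $\gamma(0)\in D_k(0)$, and $p\in D_k(r)$ for a unique $r\in\{0,\dots,2^k-1\}$. Along $\partial D_k(j)$, the functions $f(0,\cdot)$ and $f(1,\cdot)$ have winding numbers $n_j$ and $n_{j-1}$, respectively. So (3) gives
$$n_{j-1}+\delta_{j,0}=n_j+\delta_{j,r}\qquad(0\le j<2^k).$$
Thus $n_j=n_{-1}+1$ for $0\le j<r$, and $n_j=n_{-1}$ for $r\le j<2^k$. Summing gives $m=2^kn_{-1}+r$.

The disc $D_k(m)=D_k(r)$ therefore contains both $\gamma(m)$ and $p$, so $|p-\gamma(m)|\le4^{-k}$. Since $m$ does not depend on $k$, we get $p=\gamma(m)$. ∎

**Corollary 4.** *$L_p$ is phantom for every $p\in P\setminus\gamma(\mathbb Z)$.*

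*Proof.* It is nontrivial by Lemma 3. Over a compact set $K\subseteq\Omega$, we have $|v_p|\ge\delta$ for some $\delta>0$. Choose $q\in\gamma(\mathbb Z)$ with $|p-q|<\delta$. Then $|v_p-v_q|<|v_p|$ over $K$, so $v_p$ and $v_q$ are nowhere orthogonal there. Orthogonal projection is therefore an isomorphism from the trivial bundle $L_q|_K$ onto $L_p|_K$. ∎

**Proof of Theorem 1(c).** Choose a σ-compact open set $W$ that meets the given cube and over which $E$ is trivial, for example the cozero set of a bump function in a chart. Then $W$ contains a smaller cube $Q$. Tietze's theorem, applied coordinatewise on the one-point compactification of $X$, gives a retraction $R:X\to Q$.

Identify $\Omega$ with a relatively open subset of $Q$. The set $U=W\cap R^{-1}(\Omega)$ is open and σ-compact, and it contains $\Omega$. By (2), there is $p\in P\setminus\gamma(\mathbb Z)$. A linear embedding $\mathbb C^2\subseteq\mathbb M_n$ gives
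$$R^*L_p\subseteq U\times\mathbb C^2\subseteq U\times\mathbb M_n\cong E|_U.$$
This line bundle is nontrivial, because it restricts to $L_p$ on $\Omega$. It is trivial over each compact $K\subseteq U$, because $L_p$ is trivial over $R(K)$. Now apply (b). ∎

## 4. Consequences

**The closure of $\mathrm{TM}(A)$.** For homogeneous $A$, Lemma 2 shows that $\phi\in\overline{\mathrm{TM}(A)}$ if and only if $\phi\in\mathrm{IB}_1(A)$ and $L_\phi$ is trivial over $\{x:\|\phi_x\|>\varepsilon\}$ for every $\varepsilon>0$.

**In Theorem 1(c), neither $\mathrm{TM}_0(A)$ nor $\mathrm{TM}(A)$ is a $G_\delta$ in $\mathcal B(A)$.** With $U$ as in the last proof, fix $0\le h\in C_0(X)$ with $\{h>0\}=U$. For $p\in P$, let $\Pi_p$ be the orthogonal projection onto $R^*L_p$, and let $\phi^p$ correspond to $h\Pi_p$. The projections depend continuously on $p$, uniformly on each compact set $\{h\geq\varepsilon\}$ with $\varepsilon>0$. So $p\mapsto\phi^p$ is norm continuous.

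By Lemmas 2 and 3, the preimage of either set under this map is $\gamma(\mathbb Z)$. A nonempty countable subset of $\mathbb C$ without isolated points is not a $G_\delta$ in its closure, by Baire's theorem.

**Low dimensions** [GT, Theorem 6.18(a)]. *If $X$ is second countable with $\dim X\le1$, or is a subset of a noncompact connected surface, then $\mathrm{TM}(A)$ and $\mathrm{TM}_0(A)$ are closed.*

Here we use the same standard topological input as [GT]: every open $U\subseteq X$ has $\check H^2(U;\mathbb Z)=0$. In the first case this holds because $\dim U\le1$. In the second, $\check H^2(U;\mathbb Z)$ is the direct limit of the groups $H^2(V;\mathbb Z)$ over the open neighbourhoods $V$ of $U$ in the surface [S, §6.6]. These groups vanish because $V$ has no compact component.

Line bundles on the metrizable space $U$ are classified by $\check H^2(U;\mathbb Z)$, so all are trivial. Lemma 2 with $\varepsilon=0$ now gives $\mathrm{TM}(A)=\mathrm{IB}_1(A)$, and identifies $\mathrm{TM}_0(A)$ with the fields in $\mathrm{IB}_1(A)$ that vanish at infinity. Both sets are closed.

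## 5. Prime C\*-algebras

**Theorem 5** [GT, Theorem 3.4]. *If $A$ is prime, then $\mathrm{TM}(A)$ and $\mathrm{TM}_0(A)$ are closed.*

*Proof.* We use the familiar device of testing an elementary operator on rank-one operators. Let $\psi=\sum_iM_{a_i,b_i}$ be a finite sum with coefficients in $M(A)$. We claim that
$$\Bigl|\sum_if(a_i)g(b_i)\Bigr|\le4\|\psi\|\quad\text{for all } f,g \text{ in the unit ball of }M(A)^*.\tag{4}$$

Let $V$ be the span of the coefficients, and choose a $\frac14$-net $v_1,\dots,v_m$ in its unit sphere. Let $J_j$ be the closed ideal of $M(A)$ generated by the nonzero element $\bigl((v_j^*v_j)^{1/2}-\frac34\bigr)_+$. Since $A$ is prime and essential in $M(A)$, the ideal $A\cap J_1\cap\dots\cap J_m$ is nonzero. Take an irreducible representation $\pi$ of $A$ on a Hilbert space $H$ that does not annihilate this ideal, and extend it to $M(A)$. Then $\|\pi(v_j)\|>\frac34$ for all $j$. Consequently,
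$$\|v\|\le2\|\pi(v)\|=2\sup_\omega|\omega(v)|\qquad(v\in V),\tag{5}$$
where $\omega$ ranges over the functionals $\langle\pi(\cdot)\xi,\eta\rangle$ with $\xi,\eta$ unit vectors.

By Kaplansky's density theorem, $\|\sum_i\pi(a_i)y\pi(b_i)\|\le\|\psi\|$ for every contraction $y\in\mathcal B(H)$. Taking $y$ of rank one gives $|\sum_i\omega(a_i)\omega'(b_i)|\le\|\psi\|$ for all such functionals $\omega,\omega'$. By (5), we may replace $\omega$ by $f$ and then $\omega'$ by $g$, losing a factor $2$ each time. This proves (4).

Now suppose $M_{a_k,b_k}\to\phi\ne0$. Applying (4) to differences shows that the bilinear forms $(f,g)\mapsto f(a_k)g(b_k)$ converge in norm. Their norms $\|a_k\|\|b_k\|\ge\|M_{a_k,b_k}\|$ do not tend to zero, so we can fix $f,g\in M(A)^*$ with $f(a_k)g(b_k)\to1$.

By norm convergence of the forms and the Hahn–Banach theorem, the sequences $g(b_k)a_k$ and $f(a_k)b_k$ are Cauchy. Their limits $a,b$ satisfy
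$$M_{a,b}=\lim_k f(a_k)g(b_k)\,M_{a_k,b_k}=\phi.$$
If all $a_k,b_k$ lie in $A$, then so do $a,b$. ∎

## References

[BLP] J. Bergfalk, M. Lupini and A. Panagiotopoulos, *Definable (co)homology, pro-torus rigidity, and (co)homological classification*, arXiv:1909.03641.

[CMR] G. R. Conner, M. Meilstrup and D. Repovš, *The geometry and fundamental groups of solenoid complements*, arXiv:1212.0128.

[EM] S. Eilenberg and S. Mac Lane, *Group extensions and homology*, Ann. of Math. 43 (1942), 757–831.

[F] J. M. G. Fell, *The structure of algebras of operator fields*, Acta Math. 106 (1961), 233–280.

[GT] I. Gogić and R. M. Timoney, *The closure of two-sided multiplications on C\*-algebras and phantom line bundles*, arXiv:1601.06848. Numbering refers to the arXiv text.

[M] B. Magajna, *Uniform approximation by elementary operators*, Proc. Edinb. Math. Soc. 52 (2009), 731–749; arXiv:0902.0285.

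[RT] L. Robert and A. Tikuisis, *Hilbert C\*-modules over a commutative C\*-algebra*, arXiv:0910.2967.

[S] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

[TT] J. Tomiyama and M. Takesaki, *Applications of fibre bundles to the certain class of C\*-algebras*, Tôhoku Math. J. 13 (1961), 498–522.
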